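\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lop}{\mathcal L}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Existence of an effective burning velocity in a cellular flow for the curvature G-equation: a short proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curvature G-equation
$$
G_t+\left(1-d\,\Div\frac{DG}{|DG|}\right)_+|DG|+V(x)\cdot DG=0
$$
describes a flame carried by a fluid with velocity $V$. For the planar cellular flow with stream function $H=\sin x_1\sin x_2$ and any amplitude, Gao, Long, Xin and Yu proved that the solution starting from $p\cdot x$, $p\neq0$, stays within a bounded distance of $p\cdot x-\overline H(p)t$ for some $\overline H(p)>0$. Their proof analyzes a two-player game. We give a short proof that uses only the viscosity inequalities. Three explicit barriers (a parabola, a linear function and $\log H$) yield a one-sided estimate for stationary subsolutions. This single estimate gives both the positivity of $\overline H$ and the bound on the oscillation of the approximate correctors.
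\end{abstract}

\noindent{\bf AMS Subject Classification:} 35B27, 35D40, 53E10, 80A25.

\smallskip
\noindent{\bf Key Words:} G-equation, curvature, cellular flow, homogenization, barriers.

\section{Introduction}

In the level-set description of premixed combustion, the burned gas at time $t$ occupies the set $\{G(\cdot,t)<0\}$. Under Markstein's law \cite{Mar,P}, the boundary of this set moves in the direction of its outward normal $\vec n$ with speed
$$
(1-d\kappa)_++V(x)\cdot\vec n .
$$
Here $\kappa$ is the curvature, $d>0$ is the Markstein number, $V$ is the fluid velocity, and the cutoff $(a)_+=\max\{a,0\}$ keeps the burning speed nonnegative. The corresponding equation is
\begin{equation}\label{ge}
G_t+\left(1-d\,\Div\frac{DG}{|DG|}\right)_+|DG|+V(x)\cdot DG=0 .
\end{equation}
When the flow and the flame thickness both have a small scale $\epsilon$, it becomes
\begin{equation}\label{gee}
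\partial_tG_\epsilon+\left(1-d\,\epsilon\,\Div\frac{DG_\epsilon}{|DG_\epsilon|}\right)_+|DG_\epsilon|+V\left(\frac x\epsilon\right)\cdot DG_\epsilon=0 .
\end{equation}

The basic question is whether a planar front acquires a definite mean speed, the effective burning velocity. The equation is degenerate, and it is not coercive when $|V|>1$, so the usual gradient bounds are unavailable. Throughout this paper $V$ is the cellular flow of intensity $A>0$:
$$
V=A(DH)^\perp=A(-\sin x_1\cos x_2,\ \cos x_1\sin x_2),\qquad H=\sin x_1\sin x_2 .
$$
We give a new proof of the following theorem of Gao, Long, Xin and Yu \cite[Theorem 1.1]{GLXY}.

\begin{theo}\label{main}
Let $d,A>0$. There are a continuous function $\overline H_A:\R^2\to[0,\infty)$, positively homogeneous of degree one and positive away from the origin, and a constant $C=C(d,A)$ with the following property. For all $p\in\R^2$ and $\epsilon>0$, the viscosity solution of \eqref{gee} with $G_\epsilon(x,0)=p\cdot x$ satisfies
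$$
|G_\epsilon(x,t)-p\cdot x+\overline H_A(p)t|\le C|p|\,\epsilon\qquad\text{on }\R^2\times[0,\infty).
$$
In particular, the solution of \eqref{ge} with $G(x,0)=p\cdot x$ satisfies
\begin{equation}\label{flat}
|G(x,t)-p\cdot x+\overline H_A(p)t|\le C|p|\qquad\text{on }\R^2\times[0,\infty).
\end{equation}
\end{theo}

\begin{rmk}
To our knowledge, the proof in \cite{GLXY}, summarized in the survey \cite{XYR}, is the only earlier one. We keep its plan, which is to bound the oscillation of the discounted correctors of \cite{LPV} by combining one-sided estimates with a minimum principle. We also take two observations from it. A subsolution is nearly constant on a closed streamline, and a flame can cross the side of a cell because the side is flat and the normal drift vanishes there. The parabola in Lemma \ref{cross} plays the role of the moving ellipse in the appendix of \cite{GLXY}. No result of \cite{GLXY} is assumed.
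\end{rmk}

\begin{rmk}
The simplification has three sources.
\begin{enumerate}
\item Stationary barriers replace the Kohn--Serfaty game \cite{KS}, its convergence proof and all the reachability arguments. This gives the pure PDE proof asked for at the end of Section 3 of \cite{GLXY}.
\item Our estimate \eqref{key} is linear in the right-hand side of the equation, so positivity of the speed follows by applying it across one period. In \cite{GLXY}, positivity is proved for the Cauchy problem and then transferred to the discounted problem.
\item The minimum principle is applied only once, near a minimum point of the discounted corrector, and no limit of correctors is taken.
\end{enumerate}
\end{rmk}

\noindent{\bf $\bullet$ Other works.} The case $d=0$ was settled for periodic incompressible flows in \cite{CNS,XY}. For the law $a(x)-d\kappa$ without drift, homogenization was proved in \cite{LS} under a coercivity condition. Caffarelli and Monneau \cite{CM} proved it in the plane for all positive $a$, by a geometric argument that is a precedent for the approach taken here. Jang \cite{J} used Theorem \ref{main} to homogenize \eqref{gee} for all uniformly continuous initial data. The effective burning velocity can fail to exist for \eqref{ge} in three-dimensional shear flows \cite{MMTXY}. According to the recent preprint \cite{C}, it can also fail to exist in the cellular flow when curvature is replaced by strain.

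\medskip
\noindent{\bf $\bullet$ Outline of the paper.} Section 2 recalls the standard well-posedness theory and proves two elementary lemmas on stationary subsolutions. Section 3 constructs the barriers and proves Theorem \ref{main}.

\section{Preliminary}

Periodic always means $2\pi\Z^2$-periodic in $x$. Note that $|V|\le A$. For a symmetric $2\times2$ matrix $X$ and $q\ne0$, put
$$
F(X,q)=\left(|q|-d\,\frac{q^\perp\cdot Xq^\perp}{|q|^2}\right)_+ .
$$
Let $F_*$ and $F^*$ be the lower and upper semicontinuous envelopes of $F$, and for $\phi\in C^2$ write
$$
\Lop\phi=F_*(D^2\phi,D\phi)+V\cdot D\phi .
$$
The following properties are immediate from the formula for $F$, also at points where the gradient vanishes:
\begin{align}
&F_*\ge0,\qquad F^*(0,0)=0,\label{F1}\\
&\Lop\phi\ge|D\phi|-dk+V\cdot D\phi\quad\text{if }D^2\phi\le kI,\ k\in\R,\label{F2}\\
&\Lop(\theta\circ\phi)=\theta'(\phi)\,\Lop\phi\quad\text{if }\theta\in C^2\text{ and }\theta'>0.\label{F3}
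\end{align}

\subsection{Viscosity solutions and comparison}

As usual \cite{CIL}, subsolutions are tested from above using $F_*$, and supersolutions from below using $F^*$. (The convention of \cite{GLXY} at $q=0$ is weaker. A solution in our sense is thus a solution in theirs, and both conventions give the same $G$.) We use the following standard facts.

\begin{theo}\label{standard}
Let $p\in\R^2$.
\begin{enumerate}
\item[(i)] Let $G_1$ be an upper semicontinuous subsolution and $G_2$ a lower semicontinuous supersolution of \eqref{ge}, defined on $\R^2\times[0,\infty)$, with $G_i-p\cdot x$ periodic. If $G_1\le G_2$ at $t=0$, then $G_1\le G_2$.
\item[(ii)] Equation \eqref{ge} has a unique continuous solution $G^p$ with initial data $p\cdot x$. The function $G^p-p\cdot x$ is periodic, and $|G^p-p\cdot x|\le(1+A)|p|t$.
\item[(iii)] For $\lambda>0$, the equation
\begin{equation}\label{disc}
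\lambda v+F(D^2v,p+Dv)+V(x)\cdot(p+Dv)=0\qquad\text{in }\R^2
\end{equation}
has a continuous periodic solution, and it satisfies $|\lambda v|\le(1+A)|p|$.
\end{enumerate}
\end{theo}

These are the comparison principle and Perron's method for geometric equations; see \cite{CGG,GGIS,CIL} and \cite[Theorem 3.3]{CM}. They use only that $V$ is Lipschitz, periodic and bounded by $A$.

We recall why comparison holds for \eqref{disc}. Given a periodic subsolution $v_1$ and a periodic supersolution $v_2$, maximize $p\cdot(x-y)+v_1(x)-v_2(y)-k|x-y|^4$. Theorem 3.2 of \cite{CIL} gives matrices $X\le Y$, with $X\le0\le Y$ if $x=y$. The terms involving $F$ therefore have the favorable sign, and
$$
\lambda(v_1(x)-v_2(y))\le4k\operatorname{Lip}(V)|x-y|^4\to0\qquad\text{as }k\to\infty .
$$
Perron's method between the constants $\pm(1+A)|p|/\lambda$ then gives (iii).

\subsection{Stationary subsolutions}

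In this subsection, $\alpha\ge0$ and $u\in C(\R^2)$ is a viscosity subsolution of
\begin{equation}\label{sub}
F(D^2u,Du)+V(x)\cdot Du=\alpha\qquad\text{in }\R^2 .
\end{equation}
That is, $\Lop\psi(x)\le\alpha$ whenever $\psi\in C^2$ and $u-\psi$ has a local maximum at $x$. The first lemma is the familiar fact that $V\cdot Du\le\alpha$ can be integrated along orbits.

\begin{lem}\label{flow}
If $\dot\xi=V(\xi)$ and $T>0$, then $u(\xi(T))\le u(\xi(0))+\alpha T$.
\end{lem}

\begin{proof}
Let $\beta>\alpha$, $\Lambda=\operatorname{Lip}(V)$ and $\psi(x,t)=ke^{2\Lambda t}|x-\xi(t)|^2$, so that $\psi_t+V\cdot D\psi\ge0$. Let $(x_k,t_k)$ maximize $u(x)-\beta t-\psi(x,t)$ over $0\le t\le T$, $|x-\xi(t)|\le1$. Then $|x_k-\xi(t_k)|\to0$ as $k\to\infty$.

Take $k$ large. If $t_k>0$, then at $(x_k,t_k)$ we have $\psi_t\le-\beta$, and also $V\cdot D\psi\le\alpha$ because $F_*\ge0$. This contradicts $\psi_t+V\cdot D\psi\ge0$. Hence $t_k=0$, and $u(\xi(T))-\beta T\le u(x_k)$. Let $k\to\infty$ and $\beta\downarrow\alpha$.
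\end{proof}

The second lemma is a maximum principle that needs boundary information only where the barrier is negative.

\begin{lem}\label{barrier}
Let $\Omega$ be bounded and open, and let $\phi$ be $C^2$ near $\overline\Omega$ with $\Lop\phi\ge c>0$ in $\Omega\cap\{\phi<0\}$. Then
$$
u(x)\le\sup_{\partial\Omega\cap\{\phi<0\}}u+\frac\alpha c\max_{\overline\Omega}|\phi|\qquad\text{for all }x\in\Omega\cap\{\phi<0\}.
$$
\end{lem}

\begin{proof}
Let $K>\alpha/c$, $\eta>0$ and $\psi=K\phi-\eta/\phi$. Since $\psi\to+\infty$ as $\phi\uparrow0$, the function $u-\psi$ attains its maximum over $\overline\Omega\cap\{\phi<0\}$ at some point $z$. By \eqref{F3}, $\Lop\psi\ge Kc>\alpha$ in $\Omega\cap\{\phi<0\}$, so $z\in\partial\Omega$. Therefore
$$
u(x)\le u(z)+\psi(x)-\psi(z)\le u(z)+\frac{\eta}{|\phi(x)|}+K|\phi(z)| .
$$
Let $\eta\downarrow0$ and $K\downarrow\alpha/c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

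Our aim is to bound the oscillation of the solution of \eqref{disc} independently of $\lambda$. We build a connected periodic network $\Sigma$ and show that the value of a subsolution at any one point of $\Sigma$ bounds it from above everywhere. The minimum principle then supplies a point of $\Sigma$ at which the solution of \eqref{disc} is nearly minimal. Constants $C,C_0,C_1,c_0$ depend only on $d$ and $A$.

Fix
$$
\delta=\frac1{50(1+d+A)},\qquad\mu=\frac{\sin\delta}2,
$$
and define
$$
\Sigma=\{|H|=\mu\}\cup\{|H|\le\mu,\ \cos x_1\cos x_2=0\}.
$$
The lines $x_i\in\pi\Z$ divide the plane into square cells. The first set in $\Sigma$ consists of one closed streamline in each cell, which we call a \emph{loop}. The second consists of short segments, which we call \emph{gates}. Each gate passes through the midpoint of a side and joins the loops of the two adjacent cells.

The complement of $\Sigma$ is a union of open sets of two kinds (Figure \ref{fig}). A \emph{core} is the part of a cell where $|H|>\mu$. A \emph{cross} is a translate by an element of $\pi\Z^2$ of $\{|H|<\mu\}\cap(-\frac\pi2,\frac\pi2)^2$. Every core and every cross has its boundary in $\Sigma$ and has diameter at most $\sqrt2\pi<5$.

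\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!35] (-1,-1) rectangle (1,1);
\foreach \x in {-2,0}{\foreach \y in {-2,0}{
\draw[thick,fill=white,rounded corners=16pt] (\x+0.2,\y+0.2) rectangle (\x+1.8,\y+1.8);}}
\foreach \r in {-2,0,2}{
\draw[dotted] (-2.2,\r)--(2.2,\r); \draw[dotted] (\r,-2.2)--(\r,2.2);
\foreach \s in {-1,1}{
\draw[very thick] (\s,\r-0.2)--(\s,\r+0.2);
\draw[very thick] (\r-0.2,\s)--(\r+0.2,\s);}}
\node at (-1,1) {\small core};
\node at (1,1.55) {\small $\Gamma$};
\node at (1,0.45) {\small $I_{\pi/2}$};
\end{tikzpicture}
\caption{Sketch of $\Sigma$ (solid) in $[-\pi,\pi]^2$. The cross at the origin is shaded.}\label{fig}
\end{figure}

The reflections in the lines $x_i\in\pi\Z$ and the quarter turn $(x_1,x_2)\mapsto(\pi-x_2,x_1)$ preserve $|H|$, the set $\Sigma$ and the vector field $V$. Hence they map subsolutions of \eqref{sub} to subsolutions. The group they generate acts transitively on cores, on crosses, and on pairs formed by a loop and a gate attached to it. We use this whenever we argue ``by symmetry''.

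Let $\Gamma$ be the loop in $(0,\pi)^2$. For $\frac\pi6\le a\le\frac{5\pi}6$, set
$$
I_a=\{(a,x_2):\ |x_2|\le\tfrac\pi2,\ |H(a,x_2)|\le\mu\}.
$$
The upper endpoint of this segment lies on $\Gamma$, and $I_{\pi/2}$ is a gate. Since $\sin a\ge\frac12$,
\begin{equation}\label{channel}
|x_2|\le\delta\quad\text{and}\quad V_1\le-A/4\qquad\text{on }I_a .
\end{equation}

In Lemmas \ref{cross}--\ref{fill} and Corollary \ref{onesided}, $u$ is any continuous subsolution of \eqref{sub} with $\alpha\ge0$.

\begin{lem}\label{cross}
If $\frac\pi2\le a\le\frac{5\pi}6$, then $\displaystyle\max_{I_{a-\pi/6}}u\le\min_{I_a}u+C\alpha$.
\end{lem}

\begin{proof}
Let $y\in I_a$ and $b=a-\frac\pi6$.

{\bf Step 1 (from a point to an arc).} The function $H$ is constant along the orbit of $V$ starting at $y$. By \eqref{channel}, this orbit moves to the left through the segments $I_s$ and reaches $I_{a-\pi/3}$ within time $4\pi/(3A)$. It traces a graph
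$$
\gamma=\{(x_1,g(x_1)):\ |x_1-b|\le\tfrac\pi6\},\qquad|g|\le\delta .
$$
Lemma \ref{flow} gives $u\le u(y)+C\alpha$ on $\gamma$.

{\bf Step 2 (from the arc to the segment).} Noting that $\frac12<\frac\pi6$, put
$$
\Omega=\{|x_1-b|<\tfrac12,\ g(x_1)<x_2<2\delta\},\qquad\phi=x_2-2\delta+12\delta(x_1-b)^2 .
$$
We have $\phi\ge0$ on the top and on the two vertical sides of $\Omega$, so $\partial\Omega\cap\{\phi<0\}\subset\gamma$. In $\Omega$,
$$
\phi_{x_2}=1,\qquad|\phi_{x_1}|\le12\delta,\qquad D^2\phi\le24\delta I,\qquad|V_1|\le A,\qquad|V_2|\le2A\delta .
$$
Thus \eqref{F2} gives
$$
\Lop\phi\ge1-24d\delta-14A\delta\ge\tfrac12 .
$$
Since $\phi\le-\delta$ on $I_b$, Lemma \ref{barrier} shows that $u\le u(y)+C\alpha$ on the part of $I_b$ above $\gamma$. The reflection $x_2\mapsto-x_2$ gives the same bound on the part below $\gamma$.
\end{proof}

\begin{lem}\label{network}
For all $x,y\in\Sigma$, we have $|u(x)-u(y)|\le C\alpha(1+|x-y|)$.
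\end{lem}

\begin{proof}
The loop $\Gamma$ is a closed curve to which $V$ is tangent and on which $V\neq0$. It is therefore a periodic orbit, and $\osc_\Gamma u\le C\alpha$ by Lemma \ref{flow}. Since $\Gamma$ meets both $I_{2\pi/3}$ and $I_{\pi/3}$, Lemma \ref{cross} with $a=\frac{2\pi}3$ and with $a=\frac\pi2$ gives
$$
\max_{I_{\pi/2}}u\le\max_\Gamma u+C\alpha,\qquad\min_\Gamma u\le\min_{I_{\pi/2}}u+C\alpha .
$$
Hence the oscillation of $u$ on $\Gamma\cup I_{\pi/2}$ is at most $C\alpha$. By symmetry, the same holds on the union of any loop and any gate attached to it. The points $x$ and $y$ are joined by a chain of at most $C(1+|x-y|)$ such sets.
\end{proof}

\begin{lem}\label{fill}
If $U$ is a core or a cross, then $\displaystyle\max_{\overline U}u\le\max_{\partial U}u+C\alpha$.
\end{lem}

\begin{proof}
By symmetry, there are only two sets to consider.

{\bf Case 1: the core in $(0,\pi)^2$.} Take $\phi=\log H-1<0$. Then $V\cdot D\phi=0$ and
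$$
D^2\phi=-\operatorname{diag}\left(\frac1{\sin^2x_1},\frac1{\sin^2x_2}\right)\le-I .
$$
So $\Lop\phi\ge d$ by \eqref{F2}, and Lemma \ref{barrier} applies with $\Omega=U$.

{\bf Case 2: the cross at the origin.} Take $\phi=x_1-\delta$. In $U\cap\{\phi<0\}$,
$$
\Lop\phi=1-A\sin x_1\cos x_2\ge1-A\delta\ge\tfrac12 .
$$
Lemma \ref{barrier} gives the bound on $U\cap\{x_1\le0\}$, and the reflection $x_1\mapsto-x_1$ gives it on the other half.
\end{proof}

Every point off $\Sigma$ lies in a core or a cross, so the last two lemmas combine as follows.

\begin{cor}\label{onesided}
There is a constant $C_0$ such that
\begin{equation}\label{key}
u(y)\le u(x)+C_0\,\alpha\,(1+|x-y|)\qquad\text{for all }x\in\Sigma,\ y\in\R^2 .
\end{equation}
\end{cor}

We now apply this to the discounted problem.

\begin{lem}\label{osc}
Let $|p|=1$, let $v_\lambda$ be the solution of \eqref{disc} from Theorem \ref{standard}, and put $\alpha_\lambda=-\lambda\min v_\lambda$. There are constants $c_0,C_1>0$ such that, for $0<\lambda<c_0/5$,
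$$
c_0\le\alpha_\lambda\le1+A\qquad\text{and}\qquad\max v_\lambda-\min v_\lambda\le C_1 .
$$
\end{lem}

\begin{proof}
The bound $\alpha_\lambda\le1+A$ is part of Theorem \ref{standard}. The function $u=p\cdot x+v_\lambda$ is a subsolution of \eqref{sub} with $\alpha=(\alpha_\lambda)_+$.

{\bf Step 1 (positivity).} Choose $e\in\{\pm e_1,\pm e_2\}$ with $p\cdot e\ge\frac12$, and choose any $x\in\Sigma$. By periodicity and \eqref{key},
$$
\pi\le u(x+2\pi e)-u(x)\le C_0(1+2\pi)(\alpha_\lambda)_+ .
$$
Hence $\alpha_\lambda\ge c_0:=\pi/(C_0(1+2\pi))$.

{\bf Step 2 (a nearly minimal point on $\Sigma$).} We claim that some $z\in\Sigma$ satisfies
\begin{equation}\label{nearmin}
v_\lambda(z)\le\min v_\lambda+5 .
\end{equation}
Let $x_0$ be a minimum point of $v_\lambda$. If $x_0\in\Sigma$, take $z=x_0$. Otherwise $x_0$ lies in a core or a cross $U$, and we let $z$ minimize $u$ over $\overline U$. Since $u(z)\le u(x_0)$ and $|z-x_0|\le5$, \eqref{nearmin} holds. In particular,
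$$
\lambda v_\lambda(z)\le-c_0+5\lambda<0 .
$$
If $z$ were in $U$, a constant would touch $u$ from below at $z$. The supersolution inequality and $F^*(0,0)=0$ would then give $\lambda v_\lambda(z)\ge0$, a contradiction. So $z\in\partial U\subset\Sigma$.

{\bf Step 3 (oscillation).} By periodicity, $v_\lambda$ has a maximum point $y$ with $|y-z|\le5$. By \eqref{key} and \eqref{nearmin},
$$
\max v_\lambda\le v_\lambda(z)+5+u(y)-u(z)\le\min v_\lambda+10+6C_0(1+A).\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
First let $|p|=1$ and $0<\lambda<c_0/5$. Lemma \ref{osc} gives $\alpha_\lambda-\lambda C_1\le-\lambda v_\lambda\le\alpha_\lambda$. Therefore
$$
p\cdot x+v_\lambda-\max v_\lambda-\alpha_\lambda t\qquad\text{and}\qquad p\cdot x+v_\lambda-\min v_\lambda-(\alpha_\lambda-\lambda C_1)t
$$
are a subsolution and a supersolution of \eqref{ge}, respectively. At $t=0$ they lie below and above $p\cdot x$. By comparison,
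$$
|G^p(x,t)-p\cdot x+\alpha_\lambda t|\le C_1(1+\lambda t).
$$
Let $\lambda\to0$ along a sequence on which $\alpha_\lambda$ converges, and call the limit $\overline H_A(p)\in[c_0,1+A]$. This proves \eqref{flat} for $|p|=1$, with $C=C_1$.

Extend $\overline H_A$ to $\R^2$ by positive homogeneity. By uniqueness, $G^{kp}=kG^p$ for $k\ge0$ and $G_\epsilon(x,t)=\epsilon G^p(x/\epsilon,t/\epsilon)$. Both estimates of the theorem follow for all $p$.

It remains to prove continuity. Let $p_n\to p$. Since $|G^{p_n}-p_n\cdot x|\le(1+A)|p_n|t$, the upper and lower half-relaxed limits of $G^{p_n}$ are finite and equal $p\cdot x$ at $t=0$. They differ from $p\cdot x$ by periodic functions, and they are respectively a subsolution and a supersolution of \eqref{ge} \cite[Section 6]{CIL}. By comparison, both equal $G^p$. Thus $p\mapsto G^p(0,t)$ is continuous for each $t$. By \eqref{flat},
$$
\left|\overline H_A(p)+\frac{G^p(0,t)}t\right|\le\frac{C_1|p|}t ,
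$$
so $\overline H_A$ is a locally uniform limit of continuous functions.
\end{proof}

\begin{rmk}
In the proof of \eqref{key}, the cutoff $(\cdot)_+$ is used only in Lemma \ref{flow}. The cellular structure is used only to construct a network with uniformly bounded complementary regions on which \eqref{key} holds. We do not address whether such a network exists for a general planar incompressible flow.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CM} L. A. Caffarelli and R. Monneau, Counter-example in three dimension and homogenization of geometric motions in two dimension, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 503--574.

\bibitem{C} M. Caprio, The physical cutoff does not restore homogenization: phase-dependent burning in the strain G-equation, arXiv:2608.15337.

\bibitem{CNS} P. Cardaliaguet, J. Nolen and P. E. Souganidis, Homogenization and enhancement for the G-equation, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 527--561.

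\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991), 749--786.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{GLXY} H. Gao, Z. Long, J. Xin and Y. Yu, Existence of an effective burning velocity in a cellular flow for the curvature G-equation proved using a game analysis, \emph{J. Geom. Anal.} 34 (2024); arXiv:2209.09228.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains, \emph{Indiana Univ. Math. J.} 40 (1991), 443--470.

\bibitem{J} J. Jang, Periodic homogenization of geometric equations without perturbed correctors, arXiv:2401.07949.

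\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to motion by curvature, \emph{Comm. Pure Appl. Math.} 59 (2006), 344--407.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton--Jacobi equations, unpublished manuscript, 1987.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 667--677.

\bibitem{Mar} G. H. Markstein, Experimental and theoretical studies of flame-front stability, \emph{J. Aeronaut. Sci.} 18 (1951), 199--209.

\bibitem{MMTXY} H. Mitake, C. Mooney, H. V. Tran, J. Xin and Y. Yu, Bifurcation of homogenization and nonhomogenization of the curvature G-equation with shear flows, arXiv:2303.16304.

\bibitem{P} N. Peters, \emph{Turbulent Combustion}, Cambridge University Press, 2000.

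\bibitem{XY} J. Xin and Y. Yu, Periodic homogenization of the inviscid G-equation for incompressible flows, \emph{Commun. Math. Sci.} 8 (2010), 1067--1078.

\bibitem{XYR} J. Xin, Y. Yu and P. Ronney, Lagrangian, game theoretic and PDE methods for averaging G-equations in turbulent combustion: existence and beyond, \emph{Bull. Amer. Math. Soc.} 61 (2024); arXiv:2401.14575.

\end{thebibliography}

\end{document}
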